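\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\del}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harnack inequalities on the sphere]{Harnack inequalities for Gauss curvature flow and other fully nonlinear flows on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Chow's differential Harnack inequality holds, with its Euclidean constant, for every closed strictly convex hypersurface of the round sphere moving by a positive power of its Gauss curvature. We obtain the same inequality for all positive powers of the elementary symmetric functions and of convex curvature functions. The earlier results of Bryan, Ivaki and Scheuer require a convex curvature function and a power at most one. The main new estimate bounds the Harnack quantity from below in terms of the largest radius of curvature.
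\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Differential Harnack inequalities are a basic tool for curvature flows. They compare the speed of a convex solution at different points and times, with constants that do not depend on the initial data. In Euclidean space they have been available for a large class of flows since the work of Hamilton, Chow and Andrews in the 1990s. On the sphere the known class is much smaller, and it does not contain the Gauss curvature flow in any dimension $n\geq2$; see \S\ref{subsec:background}.

In this paper we establish the Harnack inequality on the sphere for all powers of the Gauss curvature, and for many other speeds. Throughout, $M$ is a closed connected manifold of dimension $n\geq1$, and $x:M\times[0,T)\to\Sph^{n+1}$ is a smooth family of immersions satisfying
\begin{equation}\label{eq:flow}
\del_t x=-F\nu .
\end{equation}
Here $\nu$ is a unit normal and $F$ is a function of the principal curvatures $\kappa_1\leq\dots\leq\kappa_n$. The solution is \emph{strictly convex} if its second fundamental form $h=dx\cdot d\nu$ is positive definite everywhere. Our first result is the following.

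\begin{theorem}[Gauss curvature flows]\label{thm:gauss}
Let $F=K^\beta$, where $K=\kappa_1\cdots\kappa_n$ and $\beta>0$. Every strictly convex solution of \eqref{eq:flow} satisfies, for $t>0$,
\begin{equation}\label{eq:gauss}
\del_tF-h^{-1}(dF,dF)+\frac{n\beta}{1+n\beta}\,\frac Ft>\frac{2\beta}{1+n\beta}\,F^2\sum_{i=1}^n\frac1{\kappa_i}.
\end{equation}
\end{theorem}

The left side is exactly the expression in Chow's Euclidean inequality \cite{Chow}. We show in Proposition \ref{prop:optimal} that for $n\geq2$ the coefficient of $F/t$ cannot be lowered, even if the right side is replaced by zero.

To treat other speeds, call a smooth symmetric function $f:(0,\infty)^n\to(0,\infty)$ \emph{admissible} if
\begin{enumerate}
\item $f$ is homogeneous of degree one,
\item $f_i:=\del f/\del\kappa_i>0$ for each $i$,
\item the function $\psi(s)=\log f(e^{s_1},\dots,e^{s_n})$ is convex on $\R^n$.
\end{enumerate}
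We write $\sigma_k$ for the $k$th elementary symmetric function.

\begin{theorem}[General speeds]\label{thm:general}
Let $F=f^\alpha$, where $f$ is admissible and $\alpha>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $2\alpha\kappa_if_i\leq(1+\alpha)f$ for each $i$, which is automatic if $\alpha\leq1$;
\item[(b)] $f$ is convex.
\end{enumerate}
Then every strictly convex solution of \eqref{eq:flow} satisfies, for $t>0$,
\begin{equation}\label{eq:harnack}
\del_tF-h^{-1}(dF,dF)+\frac{\alpha}{1+\alpha}\,\frac Ft>0 .
\end{equation}
In particular, \eqref{eq:harnack} holds for $F=\sigma_k^{\alpha/k}$, for all $1\leq k\leq n$ and all $\alpha>0$.
\end{theorem}

Case (a) is deduced from an estimate which holds for every admissible speed and every power.

\begin{theorem}[Largest radius estimate]\label{thm:radius}
Let $F=f^\alpha$, where $f$ is admissible and $\alpha>0$. Every strictly convex solution of \eqref{eq:flow} satisfies, for $t>0$,
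\begin{equation}\label{eq:radius}
\del_tF-h^{-1}(dF,dF)+\frac Ft>\frac{F^2}{\kappa_1}.
\end{equation}
\end{theorem}

\begin{remark}[Examples]\label{rmk:examples}
The logarithm of a sum of exponentials of affine functions is convex. Hence $\sigma_k^{1/k}$ and $(\sum_i\kappa_i^m)^{1/m}$, $m>0$, are admissible. A convex $f$ satisfying (1) and (2) is a supremum of linear functions with positive coefficients, so it is also admissible. Weighted geometric means of admissible functions are admissible.

For $f=\sigma_k^{1/k}$ we have $\kappa_if_i\leq f/k$. Thus (a) holds for all $\alpha>0$ when $k\geq2$, while (b) holds when $k=1$. This justifies the last sentence of Theorem \ref{thm:general}.
\end{remark}

\subsection{Background}\label{subsec:background}
Following the work of Li and Yau \cite{LY} on the heat equation, Hamilton \cite{Ham} proved a differential Harnack inequality for convex mean curvature flow in $\R^{n+1}$, and Chow \cite{Chow} proved one for all positive powers of the Gauss curvature. Andrews \cite{And94} used the Gauss map parametrization to obtain \eqref{eq:harnack} in $\R^{n+1}$, in its non-strict form, for all $\alpha>0$ and all inverse-concave $f$. Bourni and Langford \cite{BL} later derived such inequalities from the concavity of a power of the arrival time.

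On the sphere, Bryan and Louie \cite{BLo} treated curve shortening flow, and Bryan and Ivaki \cite{BI} treated mean curvature flow. Bryan, Ivaki and Scheuer \cite{BIS1} proved \eqref{eq:harnack} when $f$ is convex and $\alpha\leq1$. They explain that their class is smaller than that of Andrews because the ambient curvature produces a remainder whose sign has to be controlled. For $H^\alpha$ with $\alpha\leq 1$ they strengthen the inequality by a lower order ``bonus'' term, a device that we also use. In \cite{BIS2} the same authors introduced an analogue of the Gauss map parametrization in curved spaces, covered mean curvature flow in locally symmetric Einstein manifolds of nonnegative sectional curvature, and used polar duality to pass to expanding flows. Bryan, Kr\"oner and Scheuer \cite{BKS} obtained further inequalities on the sphere, using a pinching assumption on the principal curvatures to control the gradient part of the remainder.

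Theorem \ref{thm:general} contains the inequality \eqref{eq:harnack} of \cite{BIS1}. For convex $f$ it removes the restriction $\alpha\leq1$ without any pinching, and it also covers the concave functions $\sigma_k^{1/k}$, $k\geq2$. We do not reach the whole of Andrews' class. Admissible functions are inverse-concave, but the harmonic mean curvature, for instance, is not admissible when $n\geq2$. Also, if $f$ is admissible and neither (a) nor (b) holds, we obtain only \eqref{eq:radius}. Conditions of the type (3) have been used before in the study of self-similar solutions; see \cite{GLM}.

\subsection{Proof sketch}
We work on the polar hypersurface, in the parametrization of \cite{BIS2}. There the Harnack quantity divided by $F$ becomes $u=\del_t\log F$, and the principal curvatures are the radii $r_i=1/\kappa_i$. The evolution equation of $u$ contains two terms of unfavorable sign. One is quadratic in the radii. The other is quadratic in $\nabla F$, and can be negative only when $\alpha>1$.

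The quantity $Fr_1$ is familiar from pinching estimates (see \cite{AMZ}). We find that its evolution equation compensates for both terms at once: in the equation for $u-Fr_1$, what remains is bounded below by a sum of squares. This proves Theorem \ref{thm:radius}. We then read that theorem as an upper bound for $Fr_1$ at a first point where \eqref{eq:harnack} would fail. The bound is strong enough to exclude such a point, which gives Theorem \ref{thm:general}(a). For Theorems \ref{thm:gauss} and \ref{thm:general}(b) we subtract from $u$ a multiple of $F\sum_ir_i$ and of $F/f$, respectively.

\subsection{Organization}
In \S\ref{sec:polar} we pass to the polar flow and derive the differential inequalities that we need. The three theorems are proved in \S\ref{sec:proofs}. In \S\ref{sec:applications} we give some consequences and discuss the optimality of the constants.

\section{Evolution equations on the polar hypersurface}\label{sec:polar}

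In this section and the next, $F=f^\alpha$ with $f$ admissible and $\alpha>0$, and $x$ is a strictly convex solution of \eqref{eq:flow}. We set
\[
\gamma=\frac{\alpha}{1+\alpha}.
\]

\subsection{Setup and notation}\label{subsec:setup}
We recall the duality between contracting and expanding flows from \cite{Ger,BIS2}. Regard $x$ and $\nu$ as maps into $\Sph^{n+1}\subset\R^{n+2}$. If $W$ is the Weingarten map of $x$, then $d\nu=dx\circ W$ and $\del_t\nu=Fx+dx(\operatorname{grad}F)$, where the gradient is that of the metric induced by $x$. Reparametrize $M$ by the flow of the vector field $-W^{-1}\operatorname{grad}F$. In the new parametrization,
\begin{equation}\label{eq:polar}
\del_t\nu=Fx,\qquad dx=d\nu\circ r,\qquad r:=W^{-1},
\end{equation}
and the time derivative of $F$ is the expression $\del_tF-h^{-1}(dF,dF)$ of the original parametrization.

Until the end of \S\ref{sec:proofs} we use the new parametrization, and we put
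\[
u=\del_t\log F .
\]
The map $\nu$ is an immersion with unit normal $x$ and Weingarten map $r$. We denote its induced metric by $g$ and the Levi-Civita connection of $g$ by $\nabla$. The usual formulas for a normal variation in the sphere give
\begin{equation}\label{eq:variation}
\del_tg=2F\,g(r\,\cdot,\cdot),\qquad \del_tr=-A,\qquad A:=\nabla^2F+F(r^2+I),
\end{equation}
where $r$, $A$ and $\nabla^2F$ are regarded as endomorphisms.

We compute at a point, in a $g$-orthonormal basis $e_1,\dots,e_n$ in which $r$ is diagonal, with eigenvalues $r_i=1/\kappa_i$. Thus $r_1\geq\dots\geq r_n$. We write $F_i=\nabla_iF$. By the Codazzi equation, $\nabla_kr_{ij}$ is totally symmetric. The Gauss equation and the Ricci identity then give, with no summation,
\begin{equation}\label{eq:simons}
\nabla_k\nabla_kr_{ii}=\nabla_i\nabla_ir_{kk}+(1+r_ir_k)(r_i-r_k).
\end{equation}

Let $\Phi(r)=-\log f(r_1^{-1},\dots,r_n^{-1})$, so that $F=e^{-\alpha\Phi(r)}$. Put
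\[
\Phi_i=\frac{\del\Phi}{\del r_i},\qquad \omega_i=r_i\Phi_i=\frac{\kappa_if_i}{f},\qquad \av{y}=\sum_i\omega_iy_i\quad\text{for }y\in\R^n .
\]
The weights $\omega_i$ are positive and have sum one, so $\av{y^2}\geq\av y^2$. Products and powers inside $\av\cdot$ are taken componentwise. By the chain rule,
\begin{equation}\label{eq:first}
u=\alpha\sum_i\Phi_iA_{ii},\qquad F_k=-\alpha F\sum_i\Phi_i\nabla_kr_{ii}.
\end{equation}
Finally, we define
\[
p=F\av r,\qquad \rho=Fr_1,\qquad \cG=\sum_i(1+\alpha-2\alpha\omega_i)F_i^2,
\]
and the parabolic operator
\[
L=\del_t-\alpha F\sum_i\Phi_i\nabla_i\nabla_i-2\alpha\sum_i\Phi_iF_i\nabla_i .
\]
The first identity in \eqref{eq:first} can be written as
\begin{equation}\label{eq:LF}
LF=\alpha F^2\av{r+r^{-1}}-2\alpha\sum_i\Phi_iF_i^2 .
\end{equation}

Let $\Phi''$ be the second derivative of $\Phi$ as a function of a symmetric matrix, and let $\psi''$ be the Hessian of $\psi$ at $(\log\kappa_1,\dots,\log\kappa_n)$.

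\begin{lemma}\label{lem:Phi}
Let $B$ be a symmetric matrix, and put $y_i=B_{ii}/r_i$. Then
\begin{equation}\label{eq:Phi}
-\Phi''(B,B)=\av{y^2}+\psi''(y,y)+\sum_{i\neq j}\frac{\Phi_j-\Phi_i}{r_i-r_j}B_{ij}^2 ,
\end{equation}
where a quotient is understood as a limit if $r_i=r_j$. Every summand on the right is nonnegative. If $f$ is convex, then $\psi''(y,y)\geq\av{y^2}-\av y^2$.
\end{lemma}

\begin{proof}
Since $\Phi(r)=-\psi(-\log r_1,\dots,-\log r_n)$, we have
\[
-r_ir_j\frac{\del^2\Phi}{\del r_i\del r_j}=\omega_i\delta_{ij}+\psi_{ij}.
\]
Now \eqref{eq:Phi} is the standard formula for the second derivative of a function of eigenvalues \cite[Theorem 5.1]{And07}. The last display also shows that $\Phi$ is a concave function of $(r_1,\dots,r_n)$. As $\Phi$ is symmetric, $r_i>r_j$ implies $\Phi_i\leq\Phi_j$, so the quotients are nonnegative. The final claim follows from $\psi_{ij}=\kappa_i\kappa_jf_{ij}/f+\omega_i\delta_{ij}-\omega_i\omega_j$.
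\end{proof}

\subsection{The Harnack quantity}
An evolution equation for $u$ in general ambient spaces is derived in \cite{BIS2}. We give a direct derivation in the variables above.

\begin{lemma}\label{lem:u}
We have
\begin{equation}\label{eq:Lu}
Lu\geq\frac{u^2}{\gamma}-4up+4\alpha p^2-2\alpha F^2\av{r^2}+2\alpha F^2+\cG .
\end{equation}
If $f$ is convex, then
\begin{equation}\label{eq:Lu-convex}
Lu\geq\frac{u^2}{\gamma}-4up+2\alpha p^2+2\alpha F^2+\cG .
\end{equation}
\end{lemma}

\begin{proof}
Extend the basis in time by $\del_te_i=-Fre_i$, which keeps it orthonormal. In this basis the matrix of an endomorphism $B$ has time derivative $\del_tB+F[r,B]$. The commutator vanishes for $B=r$, and its diagonal entries vanish for every $B$. Differentiating \eqref{eq:first} therefore gives
\[
\del_tu=-\alpha\Phi''(A,A)+\alpha\sum_i\Phi_i(\del_tA)_{ii}.
\]
By \eqref{eq:variation} and the Codazzi equation, the Christoffel symbols satisfy
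\[
\del_t\Gamma_{ij}^k=F_ir_{jk}+F_jr_{ik}-F_kr_{ij}+F\nabla_kr_{ij}.
\]
Using $\del_tF=Fu$, we obtain
\begin{align*}
(\del_tA)_{ii}&=uA_{ii}+F\nabla_i\nabla_iu+2F_i\nabla_iu-2Fr_i\nabla_i\nabla_iF-2Fr_iA_{ii}\\
&\quad-2r_iF_i^2+r_i|\nabla F|^2-F\sum_kF_k\nabla_kr_{ii}.
\end{align*}
Substitute $\nabla_i\nabla_iF=A_{ii}-F(r_i^2+1)$, multiply by $\alpha\Phi_i$, and sum using \eqref{eq:first}. With $y_i=A_{ii}/r_i$, so that $u=\alpha\av y$, the result is
\begin{equation}\label{eq:Lu-exact}
Lu=u^2+\alpha\Big[-\Phi''(A,A)-4F\av{ry}+2F^2\av{r^2}\Big]+2\alpha F^2+\cG .
\end{equation}
By Lemma \ref{lem:Phi}, the bracket is at least
\[
\av{(y-2Fr)^2}-2F^2\av{r^2}\geq\Big(\frac u\alpha-2p\Big)^2-2F^2\av{r^2}.
\]
This proves \eqref{eq:Lu}. If $f$ is convex, the bracket is at least
\[
2\av{(y-Fr)^2}-\av y^2\geq2\Big(\frac u\alpha-p\Big)^2-\frac{u^2}{\alpha^2},
\]
which proves \eqref{eq:Lu-convex}.
\end{proof}

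\subsection{The radii of curvature}
The function $r_1$ need not be smooth, so we state its differential inequality for test functions. The important feature is that the gradient term is the same quantity $\cG$ as in Lemma \ref{lem:u}.

\begin{proposition}\label{prop:radius}
Let $\phi$ be smooth near $(\xi_0,t_0)\in M\times(0,T)$. Suppose that $\phi\geq r_1$ for $t\leq t_0$, with equality at $(\xi_0,t_0)$. Then at that point
\[
L(F\phi)\leq2\alpha\rho p-(1+\alpha)\rho^2+(\alpha-1)F^2+\cG .
\]
\end{proposition}

We first compute the evolution of the endomorphism $Fr$.

\begin{lemma}\label{lem:Fr}
For each $k$,
\begin{equation}\label{eq:LFr}
(L(Fr))_{kk}=F^2\big[2\alpha r_k\av r-(1+\alpha)r_k^2+\alpha-1\big]-\cH_k,
\end{equation}
where
\[
\cH_k=F_k^2-\alpha F^2\Phi''(\nabla_kr,\nabla_kr)+4\alpha F\sum_i\Phi_iF_i\nabla_ir_{kk}+2\alpha r_k\sum_i\Phi_iF_i^2 .
\]
\end{lemma}

\begin{proof}
Differentiating $F=e^{-\alpha\Phi}$ twice gives
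\[
\nabla_k\nabla_kF=\frac{F_k^2}{F}-\alpha F\Phi''(\nabla_kr,\nabla_kr)-\alpha F\sum_i\Phi_i\nabla_k\nabla_kr_{ii}.
\]
Insert this in \eqref{eq:variation} and apply \eqref{eq:simons}. Since
\[
\sum_i\Phi_i(1+r_ir_k)(r_i-r_k)=1-r_k^2+r_k\av{r-r^{-1}},
\]
we get
\begin{align*}
(Lr)_{kk}&=F\big[\alpha r_k\av{r-r^{-1}}-(1+\alpha)r_k^2+\alpha-1\big]\\
&\quad-\frac{F_k^2}{F}+\alpha F\Phi''(\nabla_kr,\nabla_kr)-2\alpha\sum_i\Phi_iF_i\nabla_ir_{kk}.
\end{align*}
Now use \eqref{eq:LF} and the product rule $L(Fr)=F\,Lr+(LF)\,r-2\alpha F\sum_i\Phi_iF_i\nabla_ir$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radius}]
Let $\mu$ be the multiplicity of $r_1$ at $(\xi_0,t_0)$. We argue as in \cite[Lemma 5]{BCD}. For any local vector field $V$, the function $g((\phi I-r)V,V)$ is nonnegative for $t\leq t_0$. It vanishes at $(\xi_0,t_0)$ if $V$ lies there in the span of $e_1,\dots,e_\mu$. Taking first derivatives and polarizing, we find
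\begin{equation}\label{eq:test1}
\del_t\phi\leq(\del_tr)_{11},\qquad \nabla_ir_{kl}=\delta_{kl}\nabla_i\phi\quad\text{for }k,l\leq\mu .
\end{equation}
Next choose $V$ with $V=e_1$ and $\nabla_iV=\sum_{l>\mu}(r_1-r_l)^{-1}(\nabla_ir_{1l})e_l$ at the point. Taking second derivatives gives
\[
\nabla_i\nabla_i\phi\geq\nabla_i\nabla_ir_{11}+2\sum_{l>\mu}\frac{(\nabla_ir_{1l})^2}{r_1-r_l}.
\]
We keep the last sum only for $i=1$, and obtain
\[
L(F\phi)\leq(L(Fr))_{11}-\mathcal E,\qquad \mathcal E:=2\alpha F^2\Phi_1\sum_{k>\mu}\frac{(\nabla_1r_{1k})^2}{r_1-r_k}.
\]
By Lemma \ref{lem:Fr}, it remains to show that $\cH_1+\mathcal E+\cG\geq0$.

Put $z_i=F\nabla_1r_{ii}/r_i$, and for $k\geq2$ put $w_k=F\nabla_1r_{1k}=F\nabla_kr_{11}$. By \eqref{eq:test1}, $w_k=0$ for $2\leq k\leq\mu$. Lemma \ref{lem:Phi} gives
\[
-F^2\Phi''(\nabla_1r,\nabla_1r)\geq\av{z^2}+2\sum_{k>\mu}\frac{\Phi_k-\Phi_1}{r_1-r_k}w_k^2 .
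\]
The terms containing $\Phi_1$ in this sum are cancelled by $\mathcal E$. Hence $\cH_1+\mathcal E+\cG\geq\sum_kS_k$, where
\begin{align*}
S_1&=(2+\alpha)F_1^2+\alpha\av{z^2}+4\alpha\omega_1F_1z_1,\\
S_k&=(1+\alpha)F_k^2&&(2\leq k\leq\mu),\\
S_k&=(1+\alpha)F_k^2+2\alpha\Phi_k\Big[\frac{w_k^2}{r_1-r_k}+2F_kw_k+(r_1-r_k)F_k^2\Big]&&(k>\mu).
\end{align*}
The last bracket equals $(w_k+(r_1-r_k)F_k)^2/(r_1-r_k)$, so $S_k\geq0$ for $k\geq2$. Finally, $\av z=-F_1/\alpha$ by \eqref{eq:first}, and therefore
\begin{align*}
S_1&=(2+\alpha-4\alpha\omega_1)F_1^2+\alpha\sum_i\omega_i(z_i+2\delta_{i1}F_1)^2\\
&\geq\Big[2+\alpha-4\alpha\omega_1+\frac{(1-2\alpha\omega_1)^2}{\alpha}\Big]F_1^2
=\frac{(1+\alpha-2\alpha\omega_1)^2}{\alpha}F_1^2\geq0 .\qedhere
\end{align*}
\end{proof}

\section{Harnack inequalities}\label{sec:proofs}

\subsection{The largest radius estimate}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
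We must show that the continuous function $1+t(u-\rho)$ is positive. It equals $1$ at $t=0$. If it is not always positive, then it vanishes for the first time at some point $(\xi_0,t_0)$ with $t_0>0$. The function $\phi=(u+1/t)/F$ then satisfies the hypotheses of Proposition \ref{prop:radius}.

Subtract the inequality of that proposition from \eqref{eq:Lu}, and use $F^2\av{r^2}\leq\rho p$. The terms $\cG$ cancel, and at $(\xi_0,t_0)$ we obtain
\begin{align*}
\frac1{t_0^2}=Lu-L(F\phi)&\geq\frac{u^2}{\gamma}-4up+4\alpha p^2-4\alpha\rho p+(1+\alpha)\rho^2+(1+\alpha)F^2\\
&=(u-\rho)^2+\frac1\alpha(u+\alpha\rho-2\alpha p)^2+(1+\alpha)F^2 .
\end{align*}
This is impossible, because $u-\rho=-1/t_0$ at that point and $F>0$.
\end{proof}

\subsection{The inequalities with the Euclidean constant}
The remaining proofs use the maximum principle in the following form.

\begin{lemma}\label{lem:mp}
Let $Q$ be smooth on $M\times[0,T)$. Suppose that $LQ>Q^2/\gamma$ at every point where $t>0$ and $Q=-\gamma/t$. Then $Q>-\gamma/t$ for all $t>0$.
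\end{lemma}

\begin{proof}
The function $Q+\gamma/t$ is positive for small $t>0$. At a first zero we would have $L(Q+\gamma/t)\leq0$, that is, $LQ\leq\gamma/t^2=Q^2/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Here $f=K^{1/n}$ and $\alpha=n\beta$. Thus $\Phi=\frac1n\log\det r$, $\omega_i=1/n$ and $p=\frac1n\operatorname{tr}(Fr)$. Inequality \eqref{eq:gauss} says that $Q=u-2\gamma p$ satisfies $Q>-\gamma/t$.

We first estimate $\sum_k\cH_k$. Put $z_{ik}=F\nabla_kr_{ii}/r_i$, so that $\sum_iz_{ik}=-F_k/\beta$ by \eqref{eq:first}. Using the symmetry of $\nabla r$, and dropping the terms with three distinct indices, we have
\[
-\alpha F^2\sum_k\Phi''(\nabla_kr,\nabla_kr)=\beta F^2\sum_{i,j,k}\frac{(\nabla_kr_{ij})^2}{r_ir_j}
\geq\beta\sum_{i,k}z_{ik}^2+2\beta\sum_{i\neq k}\frac{r_i}{r_k}z_{ik}^2 .
\]
The other terms of $\sum_k\cH_k$ add up to $|\nabla F|^2+\beta\sum_{i,k}\frac{r_i}{r_k}(4F_kz_{ik}+2F_k^2)$. Completing squares and applying the Cauchy--Schwarz inequality in $i$, we get
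\begin{align*}
\sum_k\cH_k&\geq(1-2\beta)|\nabla F|^2+\beta\sum_{i,k}(z_{ik}+2\delta_{ik}F_k)^2+2\beta\sum_{i\neq k}\frac{r_i}{r_k}(z_{ik}+F_k)^2\\
&\geq\Big[1-2\beta+\frac{(1-2\beta)^2}{\alpha}\Big]|\nabla F|^2 .
\end{align*}
The trace of \eqref{eq:LFr} now gives
\[
Lp\leq2\alpha p^2-(1+\alpha)F^2\av{r^2}+(\alpha-1)F^2-\frac{(1-2\beta)(1+\alpha-2\beta)}{n\alpha}|\nabla F|^2 .
\]
Combine this with \eqref{eq:Lu}, in which $\cG=(1+\alpha-2\beta)|\nabla F|^2$. The terms containing $\av{r^2}$ cancel. Using $\alpha(1-\gamma)=\gamma$ and $\alpha=n\beta$, we arrive at
\[
LQ\geq\frac{Q^2}{\gamma}+4\gamma F^2+\frac{(n+2)(1+\alpha-2\beta)^2}{n(1+\alpha)}|\nabla F|^2>\frac{Q^2}{\gamma}.
\]
Lemma \ref{lem:mp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We must show that $u>-\gamma/t$.

Assume first that (a) holds, so that $\cG\geq0$. At a point where $u=-\gamma/t$, Theorem \ref{thm:radius} gives
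\[
\alpha\rho<\alpha\Big(u+\frac1t\Big)=\frac{\alpha(1-\gamma)}{t}=-u .
\]
At such a point, \eqref{eq:Lu} and $F^2\av{r^2}\leq\rho p$ imply
\[
Lu\geq\frac{u^2}{\gamma}+2p(-2u-\alpha\rho)+2\alpha F^2>\frac{u^2}{\gamma}.
\]
Hence Lemma \ref{lem:mp} applies to $Q=u$.

Now assume that $f$ is convex. By the first part, we may suppose that $\alpha>1$. Let $\lambda$ be the supremum of $f_i$ over $(0,\infty)^n$, which by symmetry does not depend on $i$. Convexity and homogeneity give $f(\kappa)\geq\sum_jf_j(\kappa')\kappa_j\geq f_i(\kappa')\kappa_i$ for all $\kappa$ and $\kappa'$. Thus $0<\lambda<\infty$, and
\begin{equation}\label{eq:lambda}
\omega_i\leq\frac{\lambda\kappa_i}{f}\leq1\qquad\text{for each }i.
\end{equation}
Put $q=\lambda F/f=\lambda F^{1-1/\alpha}$. By \eqref{eq:lambda} we have $q\leq Fr_i$ for each $i$, so $0<q\leq p$. From \eqref{eq:LF} and \eqref{eq:lambda},
\begin{align*}
Lq&=(\alpha-1)\Big(qp+F^2\sum_i\omega_i\frac{\lambda\kappa_i}{f}\Big)-\frac{(\alpha-1)(2\alpha-1)}{\alpha}\sum_i\omega_i\frac{\lambda\kappa_i}{f}F_i^2\\
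&\leq(\alpha-1)(qp+F^2)-\frac{(\alpha-1)(2\alpha-1)}{\alpha}\sum_i\omega_i^2F_i^2 .
\end{align*}
Let $Q=u-2\gamma q$. Together with \eqref{eq:Lu-convex}, this gives
\[
LQ\geq\frac{Q^2}{\gamma}-4Q(p-q)+2\gamma(p-q)\big((1+\alpha)p-2q\big)+4\gamma F^2+\sum_i\frac{P(\omega_i)}{1+\alpha}F_i^2,
\]
where
\begin{align*}
P(\omega)&=(1+\alpha)^2-2\alpha(1+\alpha)\omega+2(\alpha-1)(2\alpha-1)\omega^2\\
&=(1+\alpha)^2(1-\omega)^2+2(1+\alpha)\omega(1-\omega)+3(\alpha-1)^2\omega^2 .
\end{align*}
The polynomial $P$ is nonnegative on $[0,1]$. Since $p\geq q$ and $\alpha>1$, it follows that $LQ>Q^2/\gamma$ wherever $Q<0$. Lemma \ref{lem:mp} gives $u>Q>-\gamma/t$.
\end{proof}

\section{Applications and optimality}\label{sec:applications}

\subsection{Consequences for contracting flows}
In this subsection we return to the parametrization \eqref{eq:flow}. As in \cite{LY,Ham}, the differential inequality can be integrated along paths.

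\begin{corollary}
Under the hypotheses of Theorem \ref{thm:general}, let $0<t_1<t_2<T$ and let $c:[t_1,t_2]\to M$ be a smooth path. Then
\[
F(c(t_2),t_2)>\Big(\frac{t_1}{t_2}\Big)^{\frac{\alpha}{1+\alpha}}\exp\Big(-\frac14\int_{t_1}^{t_2}\frac{h(\dot c,\dot c)}{F}\,dt\Big)F(c(t_1),t_1).
\]
\end{corollary}

\begin{proof}
Since $dF(\dot c)\geq-h^{-1}(dF,dF)-\frac14h(\dot c,\dot c)$, inequality \eqref{eq:harnack} gives
\[
\frac{d}{dt}\log F(c(t),t)>-\frac\gamma t-\frac{h(\dot c,\dot c)}{4F}.
\]
Integrate over $[t_1,t_2]$.
\end{proof}

Suppose next that the hypersurfaces bound convex bodies. They then foliate the open set $U=x(M\times(0,T))$, and the arrival time $\tau:U\to(0,T)$ is defined by $\tau(x(\xi,t))=t$. The following is a spherical counterpart of the power concavity in \cite{BL}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:general}, the spherical Hessian of $\tau^{1/(1+\alpha)}$ is negative definite on $U$.
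\end{corollary}

\begin{proof}
Let $D$ be the connection of the sphere. The Hessian in question is a positive multiple of $B=D^2\tau-\gamma\tau^{-1}d\tau\otimes d\tau$. Since $D\tau=-\nu/F$, for $V$ tangent to a leaf we have $-FB(V,V)=h(V,V)$ and
\[
-FB(V-F\nu,V-F\nu)=\del_tF+2\,dF(V)+h(V,V)+\frac{\gamma F}{t}.
\]
The minimum of the right side over $V$ is the left side of \eqref{eq:harnack}.
\end{proof}

\subsection{Expanding flows}
The arguments of \S\S\ref{sec:polar}--\ref{sec:proofs} use only the system \eqref{eq:polar}. They therefore apply to any closed strictly convex hypersurface of $\Sph^{n+1}$ which has principal curvatures $r_i$ and expands with normal speed $f(r_1^{-1},\dots,r_n^{-1})^\alpha$. This extends the spherical pseudo-Harnack inequalities of \cite{BIS2} to all the speeds of Theorem \ref{thm:general}. For example, Theorem \ref{thm:gauss} takes the following form.

\begin{corollary}
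Let $\beta>0$. Along a closed strictly convex solution of the expanding flow $\del_tx=K^{-\beta}\nu$ in $\Sph^{n+1}$, the speed $G=K^{-\beta}$ and the mean curvature $H$ satisfy
\[
\del_tG+\frac{n\beta}{1+n\beta}\,\frac Gt>\frac{2\beta}{1+n\beta}\,G^2H\qquad\text{for }t>0 .
\]
\end{corollary}

\subsection{Optimality of the constants}
We use the notation and parametrization of \S\ref{subsec:setup} again. For $\alpha<1$, shrinking spheres show that the coefficient of $F/t$ in \eqref{eq:radius} cannot be lowered. Indeed, normalize $f(1,\dots,1)=1$. On a sphere all the radii have a common value $r$, and
\[
\frac{d}{dt}r^{\alpha-1}=(1-\alpha)(1+r^{-2}),\qquad u-\rho=(\alpha-1)r^{1-\alpha}+\alpha r^{-1-\alpha}.
\]
If we let first $r(0)\to\infty$ and then $t\to0$, we find that $t(u-\rho)\to-1$.

For Theorem \ref{thm:gauss} we use solutions which start close to a body with a conical point.

\begin{proposition}\label{prop:optimal}
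Let $n\geq2$, $F=K^\beta$ with $\beta>0$, and $0\leq\gamma'<\gamma=n\beta/(1+n\beta)$. There is a strictly convex solution of \eqref{eq:flow} on which $u<-\gamma'/t$ at some point.
\end{proposition}

\begin{proof}
Fix orthonormal vectors $o,e\in\R^{n+2}$. Let $B$ be a closed geodesic ball contained in $\{y\in\Sph^{n+1}:y\cdot o>\frac12,\ y\cdot e<0\}$, and let $\Omega$ be the spherical convex hull of $B$ and $o$. Then $e$ is an outer normal of $\Omega$ at $o$. Choose $\delta\in(0,1)$ so that $v\cdot y<0$ whenever $y\in B$ and $v$ is a unit vector with $v\cdot e\geq1-\delta$.

Take smooth convex bodies $\Omega_j\subset\operatorname{int}\Omega$ with positive principal curvatures which converge to $\Omega$. By \cite{CH}, the flow starting from $\del\Omega_j$ stays smooth and strictly convex until it contracts to a point. Comparison with a fixed interior ball shows that, for large $j$, these solutions exist on a common interval $[0,2t_0]$. They remain in $\operatorname{int}\Omega$, so $x\cdot o>\frac12$.

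Suppose that they all satisfy $u\geq-\gamma'/t$, so that $t^{\gamma'}F(\xi,t)$ is non-decreasing in $t$. Since $\del_t(\nu\cdot o)=F\,x\cdot o\geq F/2$, we have $\int_0^{2t_0}F(\xi,t)\,dt\leq4$. It follows that $F\leq Ct^{-\gamma'}$ for $t\leq t_0$, and hence
\begin{equation}\label{eq:upper}
|\nu(\xi,t)-\nu(\xi,0)|\leq C't^{1-\gamma'}\qquad\text{for }t\leq t_0,
\end{equation}
with constants independent of $j$.

Let $\alpha=n\beta$ and $a(t)=\varepsilon t^{1-\gamma}$. Since $a^\alpha\dot a=\varepsilon^{1+\alpha}/(1+\alpha)$, we can choose $\varepsilon>0$ so small that $a\leq\frac14$ and $\dot a<\frac14(4a)^{-\alpha}$ on $(0,t_0]$. We claim that
\begin{equation}\label{eq:lower}
w:=\nu\cdot o-a\,(\nu\cdot e-1+\delta)>0\qquad\text{wherever }\nu\cdot e\geq1-\delta\text{ and }t\leq t_0 .
\end{equation}
On this set $\nu\cdot o>0$, because $\nu\cdot x=0$ and $x\neq o$ is a nonnegative combination of $o$ and a point of $B$. So $w>0$ when $t=0$, and also where $\nu\cdot e=1-\delta$. At a first zero of $w$, the Gauss formula for the immersion $\nu$ gives
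\[
0\leq\nabla^2w=-\big(x\cdot(o-ae)\big)\,r+a(1-\delta)I .
\]
As $x\cdot(o-ae)\geq\frac14$, we get $r_1\leq4a$, and so $F\geq(4a)^{-\alpha}$. But then $\del_tw\geq F/4-\dot a>0$, which is impossible at a first zero. This proves \eqref{eq:lower}.

Since $\Omega_j\to\Omega$, there are points $\xi_j$ such that the normal of the $j$th solution satisfies $\nu(\xi_j,0)\to e$. Fix a small $t>0$. By \eqref{eq:upper}, we have $\nu(\xi_j,t)\cdot e\geq1-\delta/2$ for large $j$. Letting $j\to\infty$ in \eqref{eq:upper} and \eqref{eq:lower}, we obtain $\frac12\varepsilon\delta\,t^{1-\gamma}\leq C't^{1-\gamma'}$. This fails for small $t$, since $\gamma'<\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And94} B. Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. \textbf{217} (1994), 179--197.

\bibitem{And07} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

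\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665.

\bibitem{BL} T. Bourni and M. Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, arXiv:1912.06623.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{BI} P. Bryan and M. N. Ivaki, \emph{Harnack estimate for mean curvature flow on the sphere}, arXiv:1508.02821.

\bibitem{BIS1} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Harnack inequalities for evolving hypersurfaces on the sphere}, Comm. Anal. Geom. \textbf{26} (2018); arXiv:1512.03374.

\bibitem{BIS2} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Harnack inequalities for curvature flows in Riemannian and Lorentzian manifolds}, J. Reine Angew. Math. \textbf{764} (2020); arXiv:1703.07493.

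\bibitem{BKS} P. Bryan, H. Kr\"oner and J. Scheuer, \emph{Li--Yau gradient estimates for curvature flows in positively curved manifolds}, arXiv:1901.09763.

\bibitem{BLo} P. Bryan and J. Louie, \emph{Classification of convex ancient solutions to curve shortening flow on the sphere}, J. Geom. Anal. \textbf{26} (2016), 858--872.

\bibitem{CH} M. Chen and J. Huang, \emph{Flow by powers of the Gauss curvature in space forms}, arXiv:2111.01951.

\bibitem{Chow} B. Chow, \emph{On Harnack's inequality and entropy for the Gaussian curvature flow}, Comm. Pure Appl. Math. \textbf{44} (1991), 469--483.

\bibitem{GLM} S. Gao, H. Li and H. Ma, \emph{Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow}, NoDEA Nonlinear Differential Equations Appl. \textbf{25} (2018).

\bibitem{Ger} C. Gerhardt, \emph{Curvature flows in the sphere}, J. Differential Geom. \textbf{100} (2015), 301--347.

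\bibitem{Ham} R. S. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. \textbf{41} (1995), 215--226.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\end{thebibliography}

\end{document}
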